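# Cylindric partitions with an arbitrary profile and the Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $q^{\mathrm{vol}}$ measure on cylindric partitions, or lozenge tilings of an infinite cylinder, with no restriction on the boundary profile. Whenever the rescaled profiles converge, the centered height function converges to the Gaussian free field on the liquid region in the Kenyon–Okounkov conformal structure. The convergence holds on the whole cylinder in $H^{-s}$ for every $s>0$, which is optimal. For the shift-mixed measure there is an additional discrete Gaussian term. This extends the theorems of Ahn, Russkikh and Van Peski, which treat the alternating profile and exponential test functions on columns.

## 1. Introduction

### 1.1. Background

A cylindric partition [GK] is a finite stack of unit cubes in a room with a periodic wall. The zigzag traced by the wall on the floor is its *profile*. Seen along the diagonal, the stack is a lozenge tiling of an infinite cylinder, described by a height function. Borodin [Bor] showed that for every profile the $q^{\mathrm{vol}}$ measure on such stacks is a periodic Schur process.

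Kenyon and Okounkov [KO] conjectured that height functions of random tilings fluctuate like the Gaussian free field, in a conformal structure determined by the limit shape. On multiply connected domains a discrete Gaussian term is also expected [Gor, Lecture 24]. Ahn, Russkikh and Van Peski [ARV] proved both statements for cylindric partitions with the alternating profile. Their convergence concerns integrals of the height function against exponentials along finitely many columns. They remark that other profiles should be accessible, and that their theorem does not give convergence on a full Sobolev space of test functions.

The closest result for other walls is Ahn's theorem on skew plane partitions [Ahn]. It allows periodic and Macdonald weights, but it uses the same test functions and requires a wall made of finitely many periodic pieces. More recently the conjecture was proved for uniform tilings of simply connected polygons with connected liquid region and no forced interior heights [Hua], and for a class of possibly multiply connected domains under off-criticality assumptions [BGG]. Discrete Gaussian terms were established for domino tilings in [BN, Nic, CD]. We know of no result on the field of fluctuations of cylindric partitions for a profile other than the alternating one.

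In this paper we remove all conditions on the profile. The limiting wall may be any Lipschitz curve with admissible slopes, approximated in any way on the lattice. The arctic boundary may therefore be very irregular. We also prove convergence as a random distribution in the optimal range of Sobolev spaces, without excluding the arctic boundary or the ends of the cylinder.

### 1.2. Cylindric partitions and their profiles

Fix $\ell>0$ and put $\varepsilon=\ell/N$, $q=e^{-\varepsilon}$, $t=q^N=e^{-\ell}$. Let $\mathbb Z'=\mathbb Z+\frac12$, and write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$. A *profile* is an $N$-periodic decomposition $\mathbb Z'=D^+\sqcup D^-$. A *cylindric partition* is an $N$-periodic sequence of partitions $(\lambda^{(j)})_{j\in\mathbb Z}$ with
$$\lambda^{(k-1/2)}\prec\lambda^{(k+1/2)}\quad(k\in D^+),\qquad \lambda^{(k-1/2)}\succ\lambda^{(k+1/2)}\quad(k\in D^-).$$
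Its probability is proportional to $q^{\mathrm{vol}}$, where $\mathrm{vol}=\sum_{j=1}^N|\lambda^{(j)}|$.

The horizontal lozenges of column $j$ occupy the sites $\lambda^{(j)}_i-i+\frac12$, measured from the foot of the wall. For $x\in\mathbb Z$, the height $h(j,x)$ is the number of unoccupied sites below $x$. Equivalently,
$$h(j,x)=\max(x,0)+n_j(x),\tag{1.1}$$
where $n_j(x)$ is the number of boxes of $\lambda^{(j)}$ of content $x$. On the cylinder $\mathcal C=(\mathbb R/\ell\mathbb Z)\times\mathbb R$ set
$$h_N(\tau,y)=h(\lfloor\tau/\varepsilon\rfloor,\lfloor y/\varepsilon\rfloor),\qquad \bar h_N=h_N-\mathbb Eh_N.$$

The *shift-mixed* measure [Bor] moves the tiling vertically by an independent integer $S$ with $\mathbb P(S=k)\propto \mathsf u^kt^{k^2/2}$, where $\mathsf u>0$ is fixed. Its height function is $h^{\rm sh}_N(\tau,y)=h_N(\tau,y-\varepsilon S)$.

Our only assumption is that, as $N\to\infty$ along some sequence,
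$$\mathbf 1\big(\lfloor s/\varepsilon\rfloor+\tfrac12\in D^+\big)\longrightarrow\rho(s)\quad\text{weak-* in }L^\infty(\mathbb R).\tag{1.2}$$
This says that the rescaled walls converge to $B(\tau)=\int_0^\tau\rho$. Every sequence of profiles has a subsequence satisfying (1.2), and every measurable $\ell$-periodic $\rho:\mathbb R\to[0,1]$ occurs. We call $\rho$ *degenerate* if $\rho=0$ a.e. or $\rho=1$ a.e. We call it *regular* if $\delta\le\rho\le1-\delta$ for some $\delta>0$.

### 1.3. Main results

For $0<\operatorname{Im}w<2\pi$ define
$$Y_\tau(w)=\int_\tau^\infty\frac{1-\rho(s)}{e^{s-w}-1}\,ds+\int_{-\infty}^\tau\frac{\rho(s)}{e^{w-s}-1}\,ds .$$
Let $\mathbb S=\{0<\operatorname{Im}w<\pi\}$. The *liquid region* $\mathscr L$ is the set of $(\tau,y)$ for which $Y_\tau(w)=y$ has a solution $w=\eta(\tau,y)\in\mathbb S$. It is empty if $\rho$ is degenerate. Otherwise the solution is unique, and $\eta$ is a homeomorphism from $\mathscr L\subset\mathcal C$ onto the annulus $\mathbb S/\ell\mathbb Z$ (Proposition 2.1).

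The function $Y_\tau$ is real on $\operatorname{Im}w=\pi$. Put $y_-(\tau)=\sup_uY_\tau(u+i\pi)$, which is at least $-2\log2$, and
$$\omega(\tau,y)=\begin{cases}1-\operatorname{Im}\eta(\tau,y)/\pi,&(\tau,y)\in\mathscr L,\\ \mathbf 1(y>y_-(\tau)),&\text{otherwise.}\end{cases}$$

**Theorem 1.1.** *Under (1.2), $\varepsilon h_N$ converges to $\mathcal H(\tau,y)=\int_{-\infty}^y\omega(\tau,y')\,dy'$ locally uniformly in probability.*

The Dirichlet Green's functions of the upper half-plane $\mathbb H$ and of the annulus are
$$G_{\mathbb H}(Z,Z')=\frac1{4\pi}\log\Big(1+\frac{4\operatorname{Im}Z\operatorname{Im}Z'}{|Z-Z'|^2}\Big),\qquad G(w,w')=\sum_{m\in\mathbb Z}G_{\mathbb H}(e^w,e^{w'+m\ell}).$$
Let $\Psi$ be $\pi^{-1/2}$ times the $\eta$-pullback of the Gaussian free field, extended by zero outside $\mathscr L$. That is, $\Psi$ is the centered Gaussian field with
$$\operatorname{Cov}(\langle\Psi,\varphi\rangle,\langle\Psi,\varphi'\rangle)=\iint\varphi(p)\varphi'(p')\,d\mu,\qquad d\mu=\tfrac1\pi G(\eta(p),\eta(p'))\,\mathbf 1_{\mathscr L\times\mathscr L}\,dp\,dp'.$$
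The measure $\mu$ is finite by Proposition 2.5.

**Theorem 1.2.** *Under (1.2), $\bar h_N\to\Psi$ in distribution in $H^{-s}(\mathcal C)$ for every $s>0$. Moreover $\langle\bar h_N,\varphi\rangle\to\langle\Psi,\varphi\rangle$ in distribution, jointly for finitely many bounded continuous $\varphi$, and the covariances converge.*

When $\mathscr L\neq\emptyset$ one cannot take $s=0$, because the Gaussian free field is not a function.

**Theorem 1.3.** *Under (1.2), $h_N^{\rm sh}-\mathbb Eh_N\to\Psi-S\omega$ in distribution in $H^{-s}_{\rm loc}(\mathcal C)$ for every $s>0$, with $S$ independent of $\Psi$.*

We also treat single columns. Call $\tau$ *good* if
$$\int_0^1\frac{\rho(\tau-s)+1-\rho(\tau+s)}{s}\,ds=\infty .$$
Every Lebesgue point of $\rho$ is good, and every point is good if $\rho$ is regular. Let $\psi_\delta$ be continuous probability densities supported in $[-\delta,\delta]$.

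**Theorem 1.4.** *Assume (1.2). Let $\tau$ be good, and let $f$ be continuous with $|f(y)|\le Ce^{-\kappa y}$ for some $\kappa>0$. Then $\Psi_\tau(f)=\lim_{\delta\to0}\langle\Psi,\psi_\delta(\cdot-\tau)\otimes f\rangle$ exists in $L^2$, and*
$$\int\bar h_N(\tau,y)f(y)\,dy\to\Psi_\tau(f),\qquad \int(h^{\rm sh}_N-\mathbb Eh_N)(\tau,y)f(y)\,dy\to\Psi_\tau(f)-S\!\int\omega(\tau,y)f(y)\,dy$$
*in distribution, jointly for finitely many pairs $(\tau,f)$.*

**Remark 1.5.** For the alternating profile, $\rho=\frac12$, $\mathscr L=\{y>-\log2\}$ and $\eta=\tau+2i\arcsin(e^{-y}/2)$. Theorem 1.4 with $f=e^{-ky}$ then gives [ARV, Theorems 1.6 and 1.9], with coordinates rescaled by $\ell$. Remark 3.3 shows that a single column, unlike the whole field, can detect a microscopic defect in the wall.

### 1.4. Methods

We start from the moment formula of [ARV], which was inspired by [Kos], and we use the connected-graph expansion of cumulants as [Ahn, ARV] do. For the alternating profile, real exponentials make all poles coming from the wall cancel. In general these poles obstruct the contours. We use Fourier modes instead, for which the contours always exist. Three further ingredients make the argument independent of the regularity of the wall.

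First, heights are positively correlated by the FKG inequality. So the covariance is a positive measure whose mass is the variance of the volume. The use of positive correlations in central limit theorems goes back to Newman [New].

Second, $Y_\tau(w)=y$ is a fixed point equation for a self-map of $\mathbb H$, as in the approach of [BB] to free convolution. The Schwarz–Pick lemma then bounds the Green's function uniformly in $\rho$. Related descriptions of liquid regions appear in [Mkr, DM].

Third, we write the covariance of two opposite Fourier modes through projections in the Hardy space. This bounds it, at every frequency, by the same quantity for one explicit wall. The comparison gives tightness for all $s>0$, and we have not seen it elsewhere.

The arguments rely on the Schur structure and do not address the Kenyon–Okounkov conjecture for general domains.

### 1.5. Organization

Section 2 studies $\eta$ and the Green's function. Section 3 collects properties of the discrete model, and Section 4 gives the moment formula. Section 5 contains the estimates and Section 6 the proofs of the theorems. Section 7 compares the results with the conjectures.

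Throughout, covariances of complex variables are bilinear, $\int_{(s)}dw$ stands for $\frac1{2\pi i}\int_s^{s+2\pi i}dw$, and constants may depend on $\ell$.

## 2. The complex coordinate and the Green's function

In this section $\tau$ ranges over $\mathbb R$. Note that $Y_{\tau+\ell}(w+\ell)=Y_\tau(w)$ and $Y_\tau(2\pi i+\bar w)=\overline{Y_\tau(w)}$.

### 2.1. The complex coordinate

For $w=u+iv\in\mathbb S$,
$$\operatorname{Im}Y_\tau(w)=\int_\tau^\infty(1-\rho)P\,ds-\int_{-\infty}^\tau\rho P\,ds,\qquad P=\frac{\sin v}{2(\cosh(s-u)-\cos v)},\tag{2.1}$$
and $\int_{\mathbb R}P\,ds=\pi-v$. Hence $|\operatorname{Im}Y_\tau|\le\pi$, and $\mathscr L=\emptyset$ for degenerate $\rho$. For the rest of the section $\rho$ is nondegenerate.

**Proposition 2.1.** *The map $\eta$ is well defined and is a homeomorphism from the open set $\mathscr L\subset\mathbb R^2$ onto $\mathbb S$. Also $|\operatorname{Re}\eta-\tau|\le R$, where $R$ depends only on $\ell$ and a positive lower bound for $\int_0^\ell\rho$ and $\int_0^\ell(1-\rho)$.*

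*Proof.* For $u\ge\tau+1$ the first integral in (2.1) is at least $c\sin v$, by periodicity, and the second is at most $Ce^{\tau-u}\sin v$. Together with the mirror estimate, this gives:
$$\operatorname{Im}Y_\tau(u+iv)/\sin v\ \text{ has the sign of }u-\tau\text{ when }|u-\tau|\ge R.\tag{2.2}$$
Moreover $\partial_\tau\operatorname{Im}Y_\tau=-P|_{s=\tau}<0$. So each $w\in\mathbb S$ has a unique $\tau=T(w)$ with $Y_\tau(w)$ real, and $T$ is continuous. The map $w\mapsto(T(w),Y_{T(w)}(w))$ has image $\mathscr L$. By invariance of domain it remains to prove that it is injective.

Write
$$Y_\tau(w)=-\log(1-e^{w-\tau})-M(w)-B(\tau).\tag{2.3}$$
The identity $\frac1{e^x-1}+\frac1{e^{-x}-1}=-1$ shows that $M$ does not depend on $\tau$. Since $\operatorname{Im}M=\int_{\mathbb R}\rho P\,ds\in(0,\pi)$, the function $F(Z)=-e^{-M(\log Z)}$ maps $\mathbb H$ to itself. If $Y_\tau(w)=y$, then $Z=e^w$ satisfies
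$$Z=e^\tau+aF(Z),\qquad a=e^{\tau-y-B(\tau)}.\tag{2.4}$$
A holomorphic self-map of $\mathbb H$ with two fixed points is the identity. In that case $Y_\tau$ would be constant, contradicting (2.2). ∎

Put $\zeta=e^\eta$ and $\mathsf G(\tau,y;\tau',y')=\frac1\pi G_{\mathbb H}(\zeta,\zeta')$, where primes refer to the second point. Set $\mathsf G=0$ if either point is outside $\mathscr L$. The density of $\mu$ is $\sum_m\mathsf G(\tau,y;\tau'+m\ell,y')$.

**Lemma 2.2.** *For two points of $\mathscr L$ with $a\ne a'$, let $k=\sqrt{a'/a}$ and $Z_*=(a'e^\tau-ae^{\tau'})/(a'-a)$. Then*
$$|\zeta-\zeta'|\ge|k-1|\,|\zeta-Z_*|,\qquad \mathsf G\le\frac1{2\pi^2}\log\Big|\frac{k+1}{k-1}\Big|.$$

*Proof.* By (2.4), $\operatorname{Im}F(\zeta)=\operatorname{Im}\zeta/a$. The Schwarz–Pick inequality therefore reads $\sqrt{aa'}\,|F(\zeta)-F(\zeta')|\le|\zeta-\zeta'|$. Again by (2.4),
$$\sqrt{aa'}\,(F(\zeta)-F(\zeta'))=(k-k^{-1})(\zeta-Z_*)+k^{-1}(\zeta-\zeta').$$
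The triangle inequality gives the first bound. Since $Z_*$ is real, multiplying it by its symmetric version gives $|\zeta-\zeta'|^2\ge k^{-1}(k-1)^2\operatorname{Im}\zeta\operatorname{Im}\zeta'$, which yields the second. ∎

For fixed $\tau,\tau'$, the second bound is a translate of one fixed integrable function of $y-y'$.

**Lemma 2.3.** *If $\rho$ is regular, then $\mathscr L=\{y>y_-(\tau)\}$ and $|\eta(\tau,y)-\tau|\le Ce^{-y/2}$. The arc $\eta(\tau,\cdot)$ lies in a sector $|u-\tau|\le Cv$ and joins a point of the line $v=\pi$ to $\tau$. The closures of these arcs are disjoint.*

*Proof.* Where (2.1) vanishes, the ratio of $\int_\tau^\infty P$ to $\int_{-\infty}^\tau P$ lies in $[\delta,1/\delta]$. With (2.2), this confines $w$ to a bounded part of such a sector. In the sector, for $r=|w-\tau|\le1$,
$$\operatorname{Re}Y_\tau(w)=\int_r^1\frac{\rho(\tau-s)+1-\rho(\tau+s)}s\,ds+O(1).$$
This lies between $2\delta\log\frac1r-C$ and $2\log\frac1r+C$, which proves the bound on $\eta-\tau$. It also shows that the nonempty open set $I=\{y:(\tau,y)\in\mathscr L\}$ is bounded below, and that at a finite boundary point of $I$ the function $\eta$ can accumulate only on the line $v=\pi$.

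On that line $\operatorname{Im}Y_\tau/\sin v$ extends continuously and equals $-\partial_uY_\tau(u+i\pi)$. It is given by (2.1) with $P$ replaced by $K(s-u)$, where $K(x)=1/(4\cosh^2\frac x2)$. As $K$ is strictly log-concave, this expression divided by $K(\tau-u)$ increases strictly in $u$. By (2.2) it has exactly one zero, the maximizer of $Y_\tau(u+i\pi)$. So $y_-(\tau)$ is the only finite boundary point of $I$, and $I=(y_-(\tau),\infty)$. The closed arcs are disjoint because $\operatorname{Im}Y_\tau/\sin v$ is strictly monotone in $\tau$ for $0<v\le\pi$. ∎

For general $\rho$ let $\rho_n=\frac1n+(1-\frac2n)\rho$, $n\ge3$. These are regular, and we mark the corresponding objects by $n$.

**Lemma 2.4.** *On $\mathscr L$ we have $\eta_n\to\eta$, and $\mathscr L\subset\{y>y_-(\tau)\}$. For $y\neq y_-(\tau)$ we have $\omega_n\to\omega$. For $\tau\ne\tau'$ we have $\mathsf G_n\to\mathsf G$ in $L^1_{\rm loc}(dy\,dy')$.*

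*Proof.* The functions $Y_{\tau,n}$ converge to $Y_\tau$ locally uniformly in $0<\operatorname{Im}w<2\pi$, and (2.2) holds uniformly in $n$. Thus $y_{-,n}\to y_-$, and the first two claims follow from Hurwitz's theorem and Lemma 2.3.

If $(\tau,y)\notin\mathscr L$, the bounded sequence $\eta_n(\tau,y)$, where defined, can accumulate only on $\partial\mathbb S$. When $y>y_-(\tau)$ it cannot accumulate on $v=\pi$. This proves the claim on $\omega_n$.

On pairs of liquid points $\mathsf G_n\to\mathsf G$ pointwise, and Lemma 2.2 gives uniform integrability. Now fix $(\tau,y)\notin\mathscr L$, and take any subsequence along which $\zeta_n(\tau,y)$ exists and converges. The limit is real. Since $\tau\neq\tau'$, the map $y'\mapsto Z_*$ is injective. So for all but two values of $y'$, the first bound of Lemma 2.2 keeps $|\zeta_n-\zeta_n'|$ away from zero, and $\mathsf G_n\to0$. By the second bound, $\int\mathsf G_n\,dy'\to0$ boundedly. The case $(\tau',y')\notin\mathscr L$ is symmetric. ∎

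### 2.2. Fourier transform of the Green's function

For $\tau\neq\tau'$ put
$$A(\tau,\tau')=\int_{-\infty}^{\min(\tau,\tau')}\!\!ds\int_{\max(\tau,\tau')}^\infty\!\!ds'\ \frac{\rho(s)(1-\rho(s'))}{4\sinh^2\frac{s'-s}2}\ \le\ -\log\big(1-e^{-|\tau-\tau'|}\big).$$

**Proposition 2.5.** *The distribution $\partial_y\omega(\tau,\cdot)$ has Fourier transform $\int_{(\tau)}e^{i\xi Y_\tau(w)}dw$. For $\tau\ne\tau'$ and real $\xi,\xi'\ne0$,*
$$\iint\mathsf G\,e^{i\xi y+i\xi'y'}dy\,dy'=-\frac1{\xi\xi'}\int_{(\tau)}\int_{(\tau')}\frac{e^{i\xi Y_\tau(w)+i\xi'Y_{\tau'}(w')}}{4\sinh^2\frac{w-w'}2}\,dw'\,dw,\tag{2.5}$$
*and $\iint\mathsf G\,dy\,dy'=A(\tau,\tau')$.*

*Proof.* Assume $\tau<\tau'$. The exponentials are bounded because $|\operatorname{Im}Y_\tau|\le\pi$.

**Step 1: regular $\rho$.** Let $\gamma_\tau$ be the arc of Lemma 2.3 together with its reflection in $v=\pi$. It is a crosscut of the strip $0<v<2\pi$ from $\tau$ to $\tau+2\pi i$, nontangential at both ends. We deform the contours in three moves, keeping their endpoints.

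1. Move the $w'$-contour rightwards to a nontangential crosscut lying to the right of $\gamma_{\tau'}$.
2. Move the $w$-contour to $\gamma_\tau$.
3. Move the $w'$-contour to $\gamma_{\tau'}$.

Each move takes place in a simply connected component of the complement of the other contour. Near the endpoints we replace the parts with $y>L$ by segments of length $O(e^{-L/2})$, and let $L\to\infty$ for one variable at a time.

Along $\gamma_\tau$, the point $Z=e^w$ first runs through $\zeta(\tau,y)$ with $y$ decreasing from $\infty$ to $y_-$, and then through $\bar\zeta(\tau,y)$ with $y$ increasing. In the single integral this gives $\int e^{i\xi y}d_y\,\omega$, as claimed. In the double integral the kernel is $d_Zd_{Z'}\log(Z-Z')$, and
$$\log\frac{(\zeta-\zeta')(\bar\zeta-\bar\zeta')}{(\zeta-\bar\zeta')(\bar\zeta-\zeta')}=(2\pi i)^2\,\mathsf G .$$
So the double integral equals $\iint e^{i\xi y+i\xi'y'}\partial_y\partial_{y'}\mathsf G\,dy\,dy'$. The function $\mathsf G$ vanishes at the lower endpoints and is $O(e^{-(y+y')/2})$. Integration by parts gives (2.5).

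**Step 2: the mass.** Suppose that $\mathsf G$ is integrable and (2.5) holds. The kernel in (2.5) is $\sum_{n\ge1}ne^{n(w-w')}$, so we may subtract $1$ from each of $e^{i\xi Y_\tau}$ and $e^{i\xi'Y_{\tau'}}$. Let $\xi,\xi'\to0$, using the integrable bound $|e^{i\xi Y_\tau}-1|\le C|\xi Y_\tau|$. The limit is
$$\sum_{n\ge1}n\int_{-\infty}^\tau\rho(s)e^{ns}ds\int_{\tau'}^\infty(1-\rho(s'))e^{-ns'}ds'=A(\tau,\tau').$$

**Step 3: general $\rho$.** The contour integrals for $\rho_n$ converge to those for $\rho$ by bounded convergence. The $\mathsf G_n$ have bounded masses by Step 2. So by Lemma 2.4, $\mathsf G$ is integrable, and $\mathsf G_n\to\mathsf G$ and $\omega_n\to\omega$ as tempered distributions. Both Fourier identities pass to the limit, and Step 2 applies again. ∎

## 3. The model

### 3.1. Transfer operators

On symmetric functions let $\mathsf D$ be the degree operator, let $p_n$ be the power sums, and set
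$$\Gamma(a,b)=\exp\Big(\sum_{n\ge1}\frac{a_np_n}n\Big)\exp\Big(\sum_{n\ge1}b_n\frac\partial{\partial p_n}\Big).$$
Place operators $\Gamma(a^i,b^i)$ with bounded parameters at positions $s_1<\dots<s_M<s_1+\ell$, and extend these data periodically with $s_{i+M}=s_i+\ell$. Then
$$\operatorname{tr}\prod_{i=1}^M\Gamma(a^i,b^i)e^{-(s_{i+1}-s_i)\mathsf D}=\prod_{m\ge1}\frac1{1-t^m}\ \prod_{i=1}^M\prod_{k>i}\exp\sum_{n\ge1}\frac{b^i_na^k_n}ne^{-n(s_k-s_i)}.\tag{3.1}$$
This standard identity (compare [Bor, Kos]) follows by normal ordering and, for each $n$, the trace formula $\operatorname{tr}(x^{\deg}e^{ap}e^{b\partial_p})=(1-x)^{-1}e^{abx/(1-x)}$ on $\mathbb C[p]$. It is an identity of power series in the variables $e^{-(s_{i+1}-s_i)}$, and the right side shows that they converge in the unit polydisc.

Place $\Gamma(0,1)$ at $\varepsilon k$ for $k\in D^+$, and $\Gamma(1,0)$ at $\varepsilon k$ for $k\in D^-$. By the Pieri rule, the trace is the $q^{\mathrm{vol}}$ partition function. Varying the gaps gives Borodin's product formula
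$$\sum\prod_{j=1}^Nq_j^{|\lambda^{(j)}|}=\prod_{m\ge1}\frac1{1-(q_1\cdots q_N)^m}\prod_{(k,k')}\frac1{1-\prod_{k<j<k'}q_j}.\tag{3.2}$$
Here $k\in D^+$, $k'\in D^-$ and $k<k'$, and pairs are taken modulo translation by $N$.

### 3.2. Positive correlations

**Lemma 3.1.** *For all $j,j',x,x'$ we have $\operatorname{Cov}(h(j,x),h(j',x'))\ge0$.*

*Proof.* Cylindric partitions with a given profile form a distributive lattice under entrywise maximum and minimum. The volume is modular, and $n_j(x)$ is increasing. Apply the FKG inequality [FKG] on the finite sublattice where all diagrams fit in an $L\times L$ box. Then let $L\to\infty$, using $n_j(x)\le\mathrm{vol}$. ∎

Thus $d\mu_N=\operatorname{Cov}(h_N(p),h_N(p'))\,dp\,dp'$ is a positive measure on $\mathcal C^2$. So is its section $\mu_N^{\tau,\tau'}$ over a pair of columns $j,j'$, which has mass $\varepsilon^2\operatorname{Cov}(|\lambda^{(j)}|,|\lambda^{(j')}|)$.

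**Lemma 3.2.** *For $\tau\neq\tau'$ in $\mathbb R/\ell\mathbb Z$, the mass of $\mu_N^{\tau,\tau'}$ is at most $C\log(e+1/\operatorname{dist}(\tau,\tau'))$ and converges to $\sum_mA(\tau,\tau'+m\ell)$. Also $\varepsilon^2\mathbb E|\lambda^{(j)}|\le C$, and this quantity tends to zero if $\rho$ is degenerate.*

*Proof.* Differentiating the logarithm of (3.2) gives
$$\operatorname{Cov}(|\lambda^{(j)}|,|\lambda^{(j')}|)=O(1)+\sum_{m\in\mathbb Z}\ \sum_{(k,k')\ni j,\,j'+mN}\frac1{4\sinh^2\frac{\varepsilon(k'-k)}2},$$
$$\mathbb E|\lambda^{(j)}|=O(1)+\sum_{(k,k')\ni j}\frac1{e^{\varepsilon(k'-k)}-1}.$$
The sums run over all intervals with $k\in D^+$ and $k'\in D^-$. At most $(n-d)_+$ intervals of length $n$ contain two given columns at distance $d$, which gives the bounds. After multiplication by $\varepsilon^2$ the sums are Riemann sums, and (1.2) gives their limits. ∎

**Remark 3.3.** Suppose that within $(-N/4,N/4)$ the set $D^+$ consists of $-\frac12$ and $\frac32,\frac52,\dots$. Then $(-\frac12,\frac12)$ is the only short interval containing column $0$. By (3.2), $\int\bar h_N(0,y)\,dy$ is the sum of an asymptotically centered exponential variable and an independent variable of bounded variance. By Cramér's theorem it has no Gaussian subsequential limit. So the second assertion of Theorem 1.2 has no unconditional analogue for single columns.

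## 4. Moment formula

Let $\hat n_j(\theta)=\sum_xn_j(x)e^{i\theta x}$. By (1.1), the observable
$$E_j(\theta)=1-4\sin^2\tfrac\theta2\ \hat n_j(\theta)$$
is the Fourier transform of the second difference of $h(j,\cdot)$. Define
$$\beta_\theta(x)=\frac{1-e^{-i\theta/2}x}{1-e^{i\theta/2}x},\qquad g_{j,\theta}(w)=\prod_{k\in D^+,\,k<j}\beta_\theta(e^{\varepsilon k-w})\prod_{k\in D^-,\,k>j}\beta_\theta(e^{w-\varepsilon k}),$$
$$\chi_{\theta,\theta'}(w)=1-\frac{2\sin\frac\theta2\sin\frac{\theta'}2}{\cosh w-\cos\frac{\theta+\theta'}2},\qquad \Xi_{\theta,\theta'}(w)=\prod_{m\in\mathbb Z}\chi_{\theta,\theta'}(w+m\ell),\qquad Q(\theta)=\prod_{m\ge1}\chi_{\theta,\theta}(m\ell).$$
The next formula is a version of [ARV, Corollary 4.3]. We derive it because our parameters lie on the boundary of the range treated there.

**Proposition 4.1.** *Let $\theta_1,\dots,\theta_n$ be real. Let $s_1,\dots,s_n$ be distinct modulo $\ell$, with $|s_i-\varepsilon j_i|<\varepsilon/2$. Then*
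$$\mathbb E\prod_iE_{j_i}(\theta_i)=\prod_iQ(\theta_i)\int_{(s_1)}\!\!\cdots\!\int_{(s_n)}\prod_{i<k}\Xi_{\theta_i,\theta_k}(w_i-w_k)\prod_ig_{j_i,\theta_i}(w_i)\,dw_i .\tag{4.1}$$

*Proof.* Take $a_m=2i\sin\frac{m\theta}2\,e^{-im\alpha}$ and $b_m=2i\sin\frac{m\theta}2\,e^{im\alpha}$. By the boson–fermion correspondence [Kac, §14.10], the average of $\Gamma(a,b)$ over $\alpha\in[0,2\pi]$ is diagonal in the Schur basis, with eigenvalue $1-4\sin^2\frac\theta2\sum_{\square\in\lambda}e^{i\theta\,\mathrm{content}(\square)}$ on $s_\lambda$.

Insert these operators at the positions $s_i$ in the trace defining the partition function. Put $w_i=s_i+i\alpha_i$, apply (3.1), and average over the $\alpha_i$. Pairs of wall operators reproduce the partition function. An inserted operator contributes $g$ when paired with the wall operators, and $Q$ when paired with its own translates. Two different inserted operators contribute $\Xi$. ∎

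For opposite frequencies the covariance is a sum over images. Put
$$J_\theta(j,j')=\int_{(s)}\int_{(s')}\frac{g_{j,\theta}(w)/g_{j',\theta}(w')}{4\sinh^2\frac{w-w'}2}\,dw'\,dw,\qquad s=\varepsilon(j-\tfrac14),\quad s'=\varepsilon(j'+\tfrac14).$$

**Corollary 4.2.** *Uniformly in the profile, the columns and $0<|\theta|\le\pi$,*
$$\operatorname{Cov}(\hat n_j(\theta),\hat n_{j'}(-\theta))=\frac1{4\sin^2\frac\theta2}\sum_{m\in\mathbb Z}J_\theta(j,j'+mN)+O\big(|\mathbb EE_j(\theta)|\,|\mathbb EE_{j'}(\theta)|\big).$$

*Proof.* Let $\varsigma=4\sin^2\frac\theta2$ and $\wp(w)=\sum_m1/(4\sinh^2\frac{w+m\ell}2)$. Let $\wp_0$ be the same sum without $m=0$. The function $Q^2\Xi_{\theta,-\theta}$ is even and elliptic. Its only pole has principal part $\varsigma/w^2$, and it vanishes at $i\theta$. Hence
$$Q^2\,\Xi_{\theta,-\theta}=\varsigma\,(\wp-\wp(i\theta))=\varsigma\wp+1-\varsigma\wp_0(i\theta).$$
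We have $Q^{-2}=1+\varsigma\wp_0(0)+O(\varsigma^2)$ and $\wp_0(i\theta)=\wp_0(0)+O(\varsigma)$. So $Q^2(\Xi_{\theta,-\theta}-1)-\varsigma\wp$ is a constant of size $O(\varsigma^2)$. Substitute this into (4.1), use $g_{j,-\theta}=1/g_{j,\theta}$ and $g_{j+N,\theta}(w+\ell)=g_{j,\theta}(w)$, and divide by $\varsigma^2$. ∎

## 5. Asymptotics

Write $X_j(f)=\int\bar h_N(\varepsilon j,y)f(y)\,dy$. For fixed complex $\xi\neq0$,
$$X_j(e^{i\xi y})=-\frac{1+O(\varepsilon)}{\varepsilon\xi^2}\,\big(E_j(\varepsilon\xi)-\mathbb EE_j(\varepsilon\xi)\big),\tag{5.1}$$
with a deterministic prefactor.

### 5.1. Macroscopic frequencies

**Lemma 5.1.** *If $\varepsilon j\to\tau$ and $\xi\in\mathbb C$, then $g_{j,\varepsilon\xi}\to e^{i\xi Y_\tau}$ locally uniformly in $0<\operatorname{Im}w<2\pi$. For real $\xi$ and $|\operatorname{Re}w-\varepsilon j|\le\varepsilon/4$ we have $|g_{j,\varepsilon\xi}(w)|\le e^{4\pi|\xi|}$.*

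*Proof.* We use
$$\log\beta_\theta(x)=i\int_{-\theta/2}^{\theta/2}\frac{xe^{iv}}{1-xe^{iv}}\,dv.$$
The limit is then a Riemann sum computation based on (1.2). For $x=e^{-\sigma+i\alpha}$, the quantity $|\operatorname{Im}\frac x{1-x}|$ decreases in $\sigma>0$ and has integral at most $\pi/2$. Its sum over values $\sigma\ge\varepsilon/4$ spaced by $\varepsilon$ is therefore at most $2\pi/\varepsilon$. Apply this to each of the two products in $g$. ∎

**Proposition 5.2.** *Let $\xi,\xi',\xi_i$ be real and nonzero.*

1. *If $\varepsilon j\to\tau$, then $\mathbb EE_j(\varepsilon\xi)\to\int_{(\tau)}e^{i\xi Y_\tau}dw$, boundedly for bounded $\xi$.*
2. *If also $\varepsilon j'\to\tau'\not\equiv\tau \pmod \ell$, then $\operatorname{Cov}(X_j(e^{i\xi y}),X_{j'}(e^{i\xi'y}))$ converges to the sum of the right sides of (2.5) over all lifts $\tau'+m\ell$.*
3. *For $n\ge3$ and bounded $\psi_i$, the joint cumulant of the $n$ variables $\langle\bar h_N,\psi_i(\tau)e^{i\xi_iy}\rangle$ is $O(\varepsilon^{n-2}\log^{n-1}N)$.*

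*Proof.* Parts 1 and 2 follow from (4.1), (5.1) and Lemma 5.1. Indeed $Q\to1$, and $\Xi_{\varepsilon\xi,\varepsilon\xi'}-1=-\varepsilon^2\xi\xi'\wp+O(\varepsilon^4)$ on separated contours.

For part 3 take $s_i=\varepsilon(j_i+\frac i{4n})$, and write each $\Xi$ in (4.1) as $1+(\Xi-1)$. Every moment becomes a sum over graphs whose terms factor over connected components. So the joint cumulant of the $E_{j_i}(\varepsilon\xi_i)$ is the sum over connected graphs on $\{1,\dots,n\}$.

Let $d$ be the cyclic distance between $j_i$ and $j_k$, and let $\alpha\in[-\pi,\pi]$ represent $\operatorname{Im}(w_i-w_k)$. Then
$$|\Xi(w_i-w_k)-1|\le\frac{C\varepsilon^2}{\varepsilon^2(d+1)^2+\alpha^2}.$$
This is bounded, and its integral in $\alpha$ is at most $C\varepsilon/(d+1)$. In each graph keep the edges of a spanning tree and bound all other factors by constants. The factor $\varepsilon^{-n}$ from (5.1) cancels the factor $\varepsilon^n$ from the integrals over $\tau$. Summing over $j_1,\dots,j_n$ gives $O(N(\varepsilon\log N)^{n-1})$. ∎

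### 5.2. A bound at all frequencies

**Proposition 5.3.** *For every profile, all $j,j'\in\mathbb Z$ and $0<|\theta|\le\pi$, with $\xi=|\theta|/\varepsilon$ and $\delta=\varepsilon(|j-j'|+1)$,*
$$|J_\theta(j,j')|\le C\,\xi\,e^{-\delta/4}\log(e+1/\delta)\log(1+\xi/\delta).$$

*Proof.* By symmetry and complex conjugation we may assume $d=j'-j\ge0$ and $\theta>0$. Truncate the products defining $g$ to $j-L<k<j'+L$. They converge uniformly on the contours as $L\to\infty$.

**Step 1: a trace formula.** Put $Z=e^w$, $z_k=e^{\varepsilon k+i\theta/2}\in\mathbb H$, and $\mathsf b_k(Z)=(Z-z_k)/(Z-\bar z_k)$. Then
$$\beta_\theta(e^{\varepsilon k-w})=1/\mathsf b_k,\qquad\beta_\theta(e^{w-\varepsilon k})=e^{-i\theta}\mathsf b_k .$$
Let $U,V,U_1,V_1$ be the Blaschke products $\prod\mathsf b_k$ over the sets $D^+\cap(j-L,j)$, $D^-\cap(j',j'+L)$, $D^+\cap(j,j')$, $D^-\cap(j,j')$, respectively. Up to unimodular constants,
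$$g_{j,\theta}=VV_1/U,\qquad 1/g_{j',\theta}=UU_1/V.$$
The kernel of $J$ is $dZ\,dZ'/(Z-Z')^2$, on circles with $|Z|<|Z'|$. Take residues inside the $Z$-circle and outside the $Z'$-circle. Up to a unimodular constant,
$$J=-\sum_{U(z)=0}\ \sum_{V(z')=0}\frac{V(z)V_1(z)}{U'(z)}\,\frac{U(z')U_1(z')}{V'(z')}\,\frac1{(z-z')^2}.\tag{5.2}$$

In the Hardy space $H^2(\mathbb H)$, let $\Pi_U$ be the orthogonal projection onto $(UH^2)^\perp$. This space is spanned by the functions $1/(Z-\bar z)$ with $U(z)=0$. The projection is given by interpolation:
$$\Pi_Uf=\sum_{U(z)=0}f(z)\frac{U(Z)}{U'(z)(Z-z)}.$$
Indeed, the right side lies in that span and agrees with $f$ at the zeros of $U$. It follows that (5.2) equals $\operatorname{tr}(\Pi_UV_1\Pi_VU_1\Pi_U)$, where $U_1$ and $V_1$ act by multiplication.

**Step 2: comparison.** Multiplication by $U_1$ or $V_1$ is a contraction that preserves $UH^2$ and $VH^2$. Hence $\Pi_UV_1=\Pi_UV_1\Pi_U$ and $\Pi_VU_1=\Pi_VU_1\Pi_V$, and
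$$|J|\le\|\Pi_U\Pi_V\|_{\rm HS}^2=\operatorname{tr}(\Pi_U\Pi_V).$$
The right side increases when zeros are added to $U$ or $V$. So we may let $U$ use all half-integers in $(j-L,j)$, and $V$ all half-integers in $(j',j'+L)$. By Step 1 with $U_1=V_1=1$, the resulting trace is the integral defining $J$, with both functions $g$ replaced by $V/U$.

Let $L\to\infty$. On the line $w=\varepsilon(j+j')/2+i\alpha$, the function $V/U$, normalized as a product of $\beta_\theta$'s, tends to $e^{i\phi(\alpha)}$, where
$$\phi(\alpha)=\int_{-\theta/2}^{\theta/2}\phi_0(\alpha+v)\,dv,\qquad\phi_0(\alpha)=2\!\!\sum_{k\in\mathbb Z',\,k>0}\sum_{n\ge1}q^{n(k+d/2)}\cos n\alpha=\sum_{n\ge1}\frac{q^{nd/2}\cos n\alpha}{\sinh(n\varepsilon/2)}.$$
The function $\phi$ is real. Expanding the kernel in a Fourier series therefore gives
$$|J|\le\sum_{n\ge1}n\,\big|\widehat{e^{i\phi}}(-n)\big|^2\le C\int_0^\pi\!\!\int_{-\pi}^\pi\frac{|e^{i\phi(\alpha+v)}-e^{i\phi(\alpha)}|^2}{v^2}\,d\alpha\,dv .$$

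**Step 3: the explicit case.** The numerator is at most $|\phi(\alpha+v)-\phi(\alpha)|\min(2,v\|\phi'\|_\infty)$. Hence
$$|J|\le C\|\phi'\|_1\log(1+\|\phi'\|_\infty).$$
The $n$th coefficient of $\phi_0$ is at most $4e^{-n\delta/4}/(n\varepsilon)$, so $\|\phi'\|_\infty\le C\xi/\delta$. Each term of the sum over $k$ is a Poisson kernel minus a constant, so $\phi_0$ decreases on $[0,\pi]$. Therefore
$$\|\phi'\|_1\le\theta\|\phi_0'\|_1\le4\theta\phi_0(0)\le C\xi\log\frac1{1-e^{-\delta/4}}.$$
These two bounds prove the proposition. ∎

**Corollary 5.4.** *Uniformly in $N$ and the profile, $\mu_N\{|p-p'|\le r\}\le Cr^2\log^3(e+1/r)$ for all $r>0$.*

*Proof.* By Lemma 3.2 we may assume $r\le1$. Let first $r\ge\varepsilon$, and put $L=\lceil4r/\varepsilon\rceil$. The Fejér kernel $K_L$ has Fourier coefficients $(1-|x|/L)_+$ and satisfies $K_L(\theta)\le CL\min(1,(L\theta)^{-2})$. By Lemma 3.1,
$$\sum_{|x-x'|\le L/2}\operatorname{Cov}(h(j,x),h(j',x'))\le\frac1\pi\int_{-\pi}^\pi K_L(\theta)\operatorname{Cov}(\hat n_j(\theta),\hat n_{j'}(-\theta))\,d\theta .$$
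Apply Corollary 4.2, and let $\delta=\varepsilon(d+1)$ with $d$ the cyclic distance of $j,j'$. By Proposition 5.3 the sum over images contributes at most
$$\frac{CL}\varepsilon\log\Big(e+\frac1\delta\Big)\int_0^\infty\min\big(1,(r\xi)^{-2}\big)\log\Big(1+\frac\xi\delta\Big)\frac{d\xi}\xi\le\frac{CL}\varepsilon\log^3\Big(e+\frac1{r\delta}\Big).$$
By Parseval's identity, $\frac1{2\pi}\int|E_j|^2d\theta$ is the number of inner and outer corners of $\lambda^{(j)}$. This is at most $1+2\sqrt{2|\lambda^{(j)}|}$, and so has mean $O(1/\varepsilon)$. Hence the error term contributes $O(L/\varepsilon)$. Now multiply by $\varepsilon^4$ and sum over the pairs $j,j'$ with $d\le2r/\varepsilon$.

For $r<\varepsilon$, the density of $\mu_N$ is constant on products of lattice cells. So the measure in question is at most $C(r/\varepsilon)^2\mu_N\{|p-p'|\le3\varepsilon\}$, and the previous case applies. ∎

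### 5.3. Nearby columns

This subsection is needed only for Theorem 1.4.

**Proposition 5.5.** *Fix $\kappa>0$. For large $N$, both $\mathbb EE_j(i\varepsilon\kappa)$ and $\operatorname{Var}X_j(e^{-\kappa y})$ are bounded uniformly in $j$ and $N$. If $\tau$ is good and $\varepsilon j,\varepsilon j'\to\tau$, then $\operatorname{Var}(X_j(e^{-\kappa y})-X_{j'}(e^{-\kappa y}))\to0$.*

*Proof.* Let $j\le j'$ with $\varepsilon(j'-j)\to0$. We continue (4.1), for $n\le2$ and equal $\theta_i$, along the segment from $\theta=0$ to $\theta=i\varepsilon\kappa$. The number of parts of $\lambda^{(j)}$ changes by at most one from column to column, so it is at most $N+\mathrm{vol}/N$. Also $\mathbb Ee^{c\,\mathrm{vol}}<\infty$ for $c<\varepsilon$. Hence the left side is analytic near the segment once $N>2\kappa$. On the right side no pole is crossed if the contours move linearly from $\varepsilon(j-\frac14)$ and $\varepsilon(j'+\frac14)$ to
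$$s=\varepsilon(j-\tfrac\kappa2-\tfrac14),\qquad s'=\varepsilon(j'+\tfrac\kappa2+\tfrac14).$$

For $\operatorname{Re}w<-\varepsilon\kappa$,
$$\chi_{\theta,\theta}(w)-1=4\sinh^2\tfrac{\varepsilon\kappa}2\sum_{n\ge1}\frac{\sinh n\varepsilon\kappa}{\sinh\varepsilon\kappa}e^{nw}.$$
The other factors of $\Xi$ have product $1+\varepsilon^2R_N(w)$, where $R_N$ is analytic and converges uniformly on $|\operatorname{Re}w|\le\ell/2$. So on the line $\operatorname{Re}w=s-s'$, the $n$th Fourier coefficient of $\varepsilon^{-2}(\Xi-1)$ is $O(1+|n|)$ and has a limit independent of the sequences $j,j'$.

View $g=g_{j,i\varepsilon\kappa}$ on either line $\operatorname{Re}w=\varepsilon j\pm\varepsilon(\frac\kappa2+\frac14)$ as a function of $\alpha=\operatorname{Im}w\in[-\pi,\pi]$. By (5.1) it suffices to prove that $g$ is bounded in $H^{1/2}$ of the circle, and that it converges in $H^{1/2}$ to $e^{-\kappa Y_\tau}$ when $\tau$ is good. The two variances and the covariance then have the same limit. Away from $\alpha=0$, Lemma 5.1 gives convergence in $C^1$.

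The factors of $g$ have the form
$$f_k=1-\frac{e^{\varepsilon\kappa}-1}{e^{\sigma_k\pm i\alpha}-1},\qquad\sigma_k=\varepsilon|k-j|+O(\varepsilon),\quad\sigma_k\ge\varepsilon/4 .$$
Those with $\sigma_k>1$ have a product that is bounded in $C^1$ and real at $\alpha=0$. For the others, with $r=|\alpha|+\varepsilon$,
$$|f_k|\le\exp\Big(-\frac{\kappa\varepsilon}{\sigma_k+r}+\frac{C\varepsilon r}{(\sigma_k+r)^2}+C\varepsilon\Big),\qquad|f_k'|+\frac{|\operatorname{Im}f_k|}{|\alpha|}\le\frac{C\varepsilon}{(\sigma_k+r)^2}.$$
With sums over these factors, put
$$W(r)=\exp\Big(-\kappa\sum_k\frac\varepsilon{\sigma_k+r}\Big),\qquad\nu(r)=\sum_k\frac\varepsilon{(\sigma_k+r)^2}.$$
Then $W\le1$, $W'=\kappa\nu W$ and $r\nu\le C$. The product rule, and telescoping for $g-\bar g$, give
$$|g|\le CW,\qquad|g'|+|\operatorname{Im}g|/|\alpha|\le CW(1+\nu).$$

Since $g(-\alpha)=\overline{g(\alpha)}$, the formula $\tilde g(\alpha e^{i\vartheta})=\operatorname{Re}g(\alpha)+i\cos\vartheta\operatorname{Im}g(\alpha)$ extends $g$ to the unit half-disc. Its Dirichlet energy within radius $\delta\le1$ is at most
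$$C\int_0^\delta\alpha W^2(1+\nu)^2d\alpha\le C\int_0^\delta W^2(1+\nu)\,d\alpha\le CW(\delta+\varepsilon)^2 .$$
The trace theorem gives the bound in $H^{1/2}$. If $\tau$ is good, then $\lim_{\delta\to0}\lim_NW(\delta+\varepsilon)=0$ by (1.2). So $\tilde g$ converges in $H^1$, and $g$ converges in $H^{1/2}$. ∎

## 6. Limit shape and fluctuations

### 6.1. Limit shape

*Proof of Theorem 1.1.* Let $\omega_N(\tau,y)=\mathbb E[h_N(\tau,y+\varepsilon)-h_N(\tau,y)]\in[0,1]$. We first show that for every $\tau$,
$$\omega_N(\tau,\cdot)\to\omega(\tau,\cdot)\quad\text{weak-* in }L^\infty(\mathbb R).\tag{6.1}$$
For degenerate $\rho$ we have $\omega=\mathbf 1(y>0)$, and (6.1) follows from (1.1) and Lemma 3.2. Otherwise, Propositions 5.2(1) and 2.5 show that any subsequential limit has the same derivative as $\omega$. The function $\omega$ vanishes near $-\infty$. It tends to $1$ at $+\infty$, because $\operatorname{Re}\eta$ is bounded and $Y_\tau$ is locally bounded off the real axis. Since the limit takes values in $[0,1]$, it equals $\omega$.

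For $x<0$, monotonicity of $h(j,\cdot)$ gives $h(j,x)\le|\lambda^{(j)}|/|x|$. So $\varepsilon\mathbb Eh_N\le C/|y|$ for $y<0$, and (6.1) implies $\varepsilon\mathbb Eh_N\to\mathcal H$ pointwise. Lemmas 3.1 and 3.2 give $\operatorname{Var}\langle\varepsilon\bar h_N,\varphi\rangle\le C\varepsilon^2\|\varphi\|_\infty^2$. As $h$ is $1$-Lipschitz in each lattice variable, the theorem follows. ∎

### 6.2. Gaussian free field convergence

*Proof of Theorem 1.2.* **Step 1: $\mu_N\to\mu$ weakly.** For degenerate $\rho$ the mass of $\mu_N$ tends to zero by Lemma 3.2. Otherwise fix $\tau\ne\tau'$. The positive measures $\mu_N^{\tau,\tau'}$ have bounded masses. By Propositions 5.2(2) and 2.5, their Fourier transforms converge almost everywhere to that of the section $\mu^{\tau,\tau'}$. So they converge vaguely. Their masses converge to the mass of $\mu^{\tau,\tau'}$, by Lemma 3.2 and Proposition 2.5, so the convergence is weak. The logarithmic bound of Lemma 3.2 lets us integrate over $\tau,\tau'$.

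**Step 2: test functions.** Step 1 gives convergence of covariances for bounded continuous functions. Let $\mathcal T$ be the span of the characters $e^{2\pi in\tau/\ell+i\xi y}$ with $\xi\neq0$. By Proposition 5.2(3), pairings with elements of $\mathcal T$ have jointly Gaussian limits.

Let $\mu^1$ be the marginal of $\mu$. The space $\mathcal T$ is dense in $L^2(\mu^1)$, since a finite measure whose Fourier transform vanishes for $\xi\ne0$ is zero. For real bounded continuous $\varphi$ and real $\tilde\varphi\in\mathcal T$, Step 1 and the Cauchy–Schwarz inequality give
$$\lim_N\operatorname{Var}\langle\bar h_N,\varphi-\tilde\varphi\rangle=\operatorname{Var}\langle\Psi,\varphi-\tilde\varphi\rangle\le\int|\varphi-\tilde\varphi|^2d\mu^1.$$
This proves the second assertion.

**Step 3: tightness.** We may assume $s<1$. The kernel of $(1-\Delta)^{-s}$ on $\mathcal C$ is $O(1+|p-p'|^{2s-2})$. So for bounded $\varphi$,
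$$\mathbb E\|\varphi\bar h_N\|_{H^{-s}}^2\le C\iint|\varphi(p)\varphi(p')|\,(1+|p-p'|^{2s-2})\,d\mu_N .$$
By Corollary 5.4 and a dyadic decomposition, the part with $|p-p'|\le r$ is $O(r^{s})$ for $r\le1$, uniformly in $N$.

Let $\varphi_L$ be a compactly supported cutoff with values in $[0,1]$, equal to $1$ for $|y|\le L$. The estimate with $s/2$ in place of $s$ bounds $\varphi_L\bar h_N$ in mean square in $H^{-s/2}$. By Rellich's theorem this sequence is tight in $H^{-s}$. The measures $\mu_N$ are tight by Step 1, so $\sup_N\mathbb E\|(1-\varphi_L)\bar h_N\|^2_{H^{-s}}\to0$ as $L\to\infty$. Hence $\bar h_N$ is tight in $H^{-s}(\mathcal C)$, and Step 2 identifies the limit. ∎

### 6.3. The shift-mixed model and single columns

*Proof of Theorem 1.3.* Condition on $S$ and write
$$(h_N^{\rm sh}-\mathbb Eh_N)(\tau,y)=\bar h_N(\tau,y-\varepsilon S)+\big[(\mathbb Eh_N)(\tau,y-\varepsilon S)-(\mathbb Eh_N)(\tau,y)\big].\tag{6.2}$$
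The first term converges to $\Psi$, because translations act continuously on $H^{-s}$. The bracket is bounded by $|S|$ and converges weak-* to $-S\omega$ by (6.1). It therefore converges strongly in $H^{-s}_{\rm loc}$. ∎

*Proof of Theorem 1.4.* Put $\mathsf w(y)=e^{-\kappa y/2}+e^{-2\kappa y}$, so that $f/\mathsf w\in C_0(\mathbb R)$. By Lemma 3.1 and Proposition 5.5,
$$\operatorname{Var}X_j(\tilde f)\le C\|\tilde f/\mathsf w\|_\infty^2\tag{6.3}$$
for every $j$ and $\tilde f$, and all large $N$. In this weighted norm, $f$ is a limit of compactly supported continuous functions. It is also a limit of combinations of $e^{-\kappa'y}$ with $\kappa/2<\kappa'<2\kappa$, by the Hahn–Banach theorem and uniqueness of Laplace transforms.

The first approximation extends the second assertion of Theorem 1.2 to the test functions $\psi_\delta(\cdot-\tau)\otimes f$. Here we use that $y$ is bounded below on $\mathscr L$. The second approximation extends the last assertion of Proposition 5.5 to $f$. Since that assertion holds for arbitrary sequences $j,j'$,
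$$\lim_{\delta\to0}\limsup_N\operatorname{Var}\Big(X_{\lfloor\tau/\varepsilon\rfloor}(f)-\langle\bar h_N,\psi_\delta(\cdot-\tau)\otimes f\rangle\Big)=0.$$
Hence the Gaussian variables $\langle\Psi,\psi_\delta(\cdot-\tau)\otimes f\rangle$ are Cauchy in $L^2$, and the column integrals converge jointly to their limits.

For the shift-mixed model use (6.2). By (6.3), the translation in the first term is negligible. The bound on $\mathbb EE_j$ in Proposition 5.5 gives $\int\omega_N\mathsf w\,dy\le C$, so (6.1) may be tested against $f$. ∎

## 7. Comparison with the conjectures

### 7.1. The Kenyon–Okounkov conformal structure

Use lattice coordinates $(\tau,\hat y)$ with $\hat y=y+B(\tau)$. In them the unoccupied sites form paths with steps $0$ and $1$. Horizontal lozenges have proportion $1-\partial_{\hat y}\mathcal H$, and lozenges carrying an up-step have proportion $-\partial_\tau\mathcal H$. The complex slope of [KO] is the point $z\in\mathbb H$ for which these proportions are $\arg z/\pi$ and $-\arg(1-z)/\pi$. The predicted conformal coordinate is $e^\tau z$; see [ARV, §7.1].

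We claim that $z=e^{\eta-\tau}$. The first angle is correct by Theorem 1.1. For the second, (2.3) reads $\log(1-z)+M(\eta)=-\hat y$. Differentiating gives the complex Burgers equation
$$\partial_\tau\eta=-\partial_{\hat y}\log(1-z).$$
So the form $\omega\,d\hat y+\frac1\pi\arg(1-z)\,d\tau$ is closed on $\mathscr L$. For regular $\rho$ it extends continuously by zero below the Lipschitz curve $y=y_-(\tau)$, and hence equals $d\mathcal H$. Lemma 2.4 carries this identity on $\mathscr L$ over to every nondegenerate $\rho$.

Thus all three proportions are positive exactly on $\mathscr L$, and the predicted coordinate is $e^\eta$. Theorem 1.2 therefore confirms the conjecture for $q^{\mathrm{vol}}$ cylindric partitions with every profile.

### 7.2. The discrete component

In the coordinate $\eta$, the function $\omega$ is harmonic on the annulus, with boundary values $0$ and $1$. Conjecture 24.1 of [Gor] predicts a discrete component with weights $e^{-c(k-m)^2}$, where
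$$c=\frac\pi2\int|\nabla\omega|^2=\frac\pi2\cdot\frac{\pi\ell}{\pi^2}=\frac\ell2 .$$
The weights $\mathsf u^kt^{k^2/2}$ of $S$ have exactly this form. So Theorem 1.3 agrees with the prediction for every nondegenerate profile.
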